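\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian Kernel and Complex Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive definite kernels that depend only on the geodesic distance $d$ by continuing them along complexified geodesics. We prove that if the Gaussian kernel $\exp(-\lambda d^2)$ is positive definite on a length space for a single $\lambda>0$, then the space embeds isometrically in a Hilbert space. In particular, no bandwidth works on an open subset of a Riemannian manifold unless the metric is flat there. The same holds for $f(d)$ whenever $f$ is even, entire and not periodic. Allowing periodic $f$, we show that the complete Riemannian manifolds carrying a nonconstant positive definite kernel which is entire in $d^2$ are exactly the Euclidean spaces and the compact symmetric spaces of rank one. The proof rests on an eikonal identity, which forces the monodromy of the complex distance to be a symmetry of $f$.
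\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to determine the spaces on which the Gaussian kernel $\exp(-\lambda d^2)$ is positive definite for some value of $\lambda$. The answer is governed by complex branches of the distance function. We take this point of view from the work of Li, Li and Tang \cite{LLT} on the heat kernel, whose leading exponential factor is the Gaussian kernel. We first recall the problem and then describe the mechanism.

\subsection{Positive definiteness and bandwidth}

A real symmetric kernel $k$ on a set $X$ is \emph{positive definite} if every matrix $(k(x_i,x_j))$ is positive semidefinite. On a metric space $(X,d)$, consider the Gaussian kernel
\[
k_\lambda(x,x')=e^{-\lambda d(x,x')^2},\qquad \lambda>0.
\]
It defines a Gaussian random field, or a reproducing kernel Hilbert space, exactly when it is positive definite.

By a theorem of Schoenberg \cite{Schoenberg}, $k_\lambda$ is positive definite for \emph{all} $\lambda$ if and only if $X$ embeds isometrically in a Hilbert space. Feragen, Lauze and Hauberg \cite{FLH} deduced that a geodesic space with this property is flat; see also \cite{JHSLH}. This argument lets $\lambda$ tend to $0$ and gives no information at a fixed $\lambda$. On a finite metric space, for instance, $k_\lambda$ is positive definite for all large $\lambda$. Feragen and Hauberg \cite{FH} asked what survives at individual bandwidths, and found experimentally long ranges of $\lambda$ that work on finite samples. The basic question is therefore whether a curved space can have even one admissible bandwidth.

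The previous results known to us exclude this for special classes of spaces:
\begin{itemize}
\item circles and spheres, and spaces containing an isometric copy of a circle (see Gneiting \cite{Gneiting}, and Da Costa, Mostajeran and Ortega \cite{DMO});
\item closed Riemannian manifolds that are not simply connected (Siran Li \cite{SiranLi});
\item non-Euclidean symmetric spaces, with some low-dimensional cases treated numerically (Da Costa, Mostajeran, Ortega and Said \cite{DMOS}).
\end{itemize}
These proofs use a closed geodesic or harmonic analysis on a group. We settle the question for all length spaces, with no assumption of smoothness, symmetry, compactness or finite dimension.

\begin{thm}[Theorem \ref{thm:nonperiodic} and Corollary \ref{cor:flat}]\label{thm:intro-gauss}
For a length space $X$, the following are equivalent.
\begin{enumerate}
\item The kernel $k_\lambda$ is positive definite for one $\lambda>0$.
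\item The kernel $k_\lambda$ is positive definite for every $\lambda>0$.
\item The completion of $X$ is isometric to a closed convex subset of a real Hilbert space.
\end{enumerate}
If some $k_\lambda$ is positive definite on an open subset $U$ of a connected Riemannian manifold $M$, then the metric is flat on $U$. If moreover $M$ is complete and $U=M$, then $M$ is a Euclidean space.
\end{thm}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are classical, and the content is $(1)\Rightarrow(3)$.

\subsection{Complex branches and monodromy}

Following a proposal of Kontsevich, the paper \cite{LLT} relates the singularities of the Borel-transformed heat expansion to holomorphic geodesics. Two ideas from that work guide ours. First, analytic continuation of a quantity built from the real distance detects other, complex, branches of the distance. Second, the eikonal equation survives the continuation and rigidly constrains the branches that can appear. We apply both ideas to the arclength parameter of a geodesic, in place of the Borel variable. No theorem of \cite{LLT} is used in the proofs.

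Consider the hyperbolic plane. Let $\gamma$ be a unit speed geodesic, and let $x$ lie at distance $\varepsilon>0$ from $\gamma$, with nearest point $\gamma(0)$. Then $\rho(t)=d(x,\gamma(t))$ satisfies
\[
\cosh\rho(t)=\cosh\varepsilon\,\cosh t.
\]
The right-hand side takes the value $-1$, with nonzero derivative, at a point $t=i\eta_0$ with $\pi/2<\eta_0<\pi$. Continuation around this point replaces $\rho$ by $\pm2\pi i-\rho$. Up to sign, this is one of the complex lengths $\rho+2\pi ik$ of \cite{LLT}. Hence $e^{-\lambda\rho(t)^2}$ is branched for every $\lambda$. On the other hand, positive definiteness would force this function to be entire (Lemma \ref{lem:entire}). So no bandwidth works.

A general space has no such formula and no complexification. The Hilbert space of the kernel supplies a substitute. It shows that $F=e^{-\lambda\rho^2}$ is entire along every geodesic, and the eikonal identity shows that $\rho^2F^2$ is entire as well. Thus $\log F$ is single-valued, so $F$ has no zeros and $\rho^2$ is entire. A growth estimate then gives the Euclidean law of cosines.

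\subsection{Entire kernels and rank-one geometry}

The argument applies to a much larger class of kernels.

\begin{defn}
A \emph{profile} is a nonconstant even entire function $f$ which is real on $\R$. It is \emph{periodic} if it has a nonzero period in $\C$.
\end{defn}

Besides the Gaussian, examples include $J_0(\lambda r)$, $\sin(\lambda r)/r$, and the Fourier transform of any symmetric probability measure, other than $\delta_0$, with all exponential moments finite.

\begin{thm}[Theorems \ref{thm:nonperiodic} and \ref{thm:classification}]\label{thm:intro-entire}
\leavevmode
\begin{enumerate}
\item If $f$ is a non-periodic profile and $f(d)$ is positive definite on a length space $X$, then the completion of $X$ is isometric to a closed convex subset of a real Hilbert space.
\item A complete connected Riemannian manifold of positive dimension carries a positive definite kernel $f(d)$, for some profile $f$, if and only if it is a Euclidean space or a compact symmetric space of rank one.
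\end{enumerate}
\end{thm}

Circles and real projective spaces are included among the compact symmetric spaces of rank one. The theorem fails if $f$ is only real analytic, or even meromorphic on $\C$ (Example \ref{eg:sech}). We give two applications, to random Gram matrices (Corollary \ref{cor:random}) and to helical immersions (Corollary \ref{cor:helical}).

Several ingredients are classical. Curves in Hilbert space whose chords depend only on arclength go back to von Neumann and Schoenberg \cite{vNS}. They were used for harmonic manifolds by Besse \cite{Besse} and Szab\'o \cite{Szabo}, whose proof also passes through trigonometric functions of degree one along geodesics. Complexified geodesics underlie the theory of Grauert tubes \cite{LS}. Our first variation argument follows the usual one in metric geometry \cite{BBI}, and Lemma \ref{lem:growth} is a variant of P\'olya's estimate for composite entire functions \cite{Polya}. We prove the forms that we need.

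Part 1 establishes a law of cosines on any geodesic space carrying such a kernel. Part 2 derives the classification from it.

\part{Theory}

\section{Kernels and complex geodesics}

Throughout Part 1, $X$ is a geodesic metric space with at least two points, $f$ is a profile, and $f(d)$ is positive definite on $X$. A \emph{geodesic} is an isometric map $\gamma:[0,L_\gamma]\to X$ with $L_\gamma>0$.

We have $|f(d)|\le f(0)$, and the distances fill an interval. Hence $f(0)>0$, and we normalize $f(0)=1$. Choose a real Hilbert space $\HH$ and a map $\Phi:X\to\HH$ with
\begin{equation}\label{eq:feature}
\ip{\Phi(x)}{\Phi(x')}=f(d(x,x')).
\end{equation}
We extend $\ip{\cdot}{\cdot}$ \emph{bilinearly} to the complexification $\HH_\C$, and write $\|w\|^2=\ip{w}{\bar w}$.

\subsection{Complexification}

Set $m_j=(-1)^jf^{(2j)}(0)$ and $c=m_1$.

\begin{lem}\label{lem:entire}
For every geodesic $\gamma$, the curve $\Phi\circ\gamma$ extends to an entire map $\phi_\gamma:\C\to\HH_\C$, and
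\begin{equation}\label{eq:norm}
\ip{\phi_\gamma(z)}{\phi_\gamma(w)}=f(z-w),\qquad
\|\phi_\gamma(z)\|^2=f(2i\im z).
\end{equation}
For real $t$ we have $\|\phi_\gamma^{(j)}(t)\|^2=m_j$. Moreover, $c>0$, the function $\eta\mapsto f(i\eta)$ is strictly increasing on $[0,\infty)$, and every period of $f$ is real.
\end{lem}

\begin{proof}
Put $\phi=\Phi\circ\gamma$. Since $f$ is even, $\ip{\phi(s)}{\phi(t)}=f(s-t)$ on $[0,L_\gamma]^2$. The inner product of two difference quotients of $\phi$ at $t$ tends to $-f''(0)$ as both increments tend to $0$. So the difference quotients converge in norm, and $\ip{\phi'(s)}{\phi'(t)}=-f''(s-t)$. By induction, $\phi$ is smooth and $\|\phi^{(j)}\|^2=m_j$. In particular $m_j\ge0$.

As $f$ is entire, $(m_j/(2j)!)^{1/j}\to0$. Since $(2j)!\le4^j(j!)^2$, it follows that $(\sqrt{m_j}/j!)^{1/j}\to0$. Therefore the Taylor series of $\phi$ at $0$ converges on $\C$ and represents $\phi$ on $[0,L_\gamma]$. The first identity in \eqref{eq:norm} follows by analytic continuation. The second is the case $w=\bar z$.

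If $c=0$, then $\phi$ is constant, and so is $f$. Hence $c>0$, and
\[
f(i\eta)=\sum_{j\ge0}\frac{m_j}{(2j)!}\,\eta^{2j}
\]
is strictly increasing for $\eta\ge0$. If $b$ is a period of $f$, then so are $\bar b$ and $b-\bar b$. Thus $f(2i\im b)=f(0)$, and $b$ is real.
\end{proof}

After rescaling the metric, we are in one of the following cases, which define a function $\psi$:
\begin{itemize}
\item[(N)] $f$ is not periodic, and $\psi(r)=r^2$;
\item[(P)] the group of periods of $f$ is $2\pi\Z$, and $\psi(r)=\cos r$.
\end{itemize}
In both cases
\[
f=p\circ\psi
\]
for a nonconstant entire function $p$. In case (P), every $\phi_\gamma$ is $2\pi$-periodic, because $\|\phi_\gamma(t+2\pi)-\phi_\gamma(t)\|^2=2-2f(2\pi)=0$ for real $t$.

\subsection{The eikonal identity}

Define the \emph{direction} of a geodesic $\gamma$ to be the unit vector
\[
u_\gamma=c^{-1/2}\phi_\gamma'(0)\in\HH.
\]
For $o\in X$, let $P_o$ be the orthogonal projection of $\HH$ onto the closed span of the directions of all geodesics starting at $o$. We extend $P_o$ complex linearly.

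\begin{prop}\label{prop:eikonal}
If the geodesics $\gamma$ and $\sigma$ start at $o$, then
\begin{equation}\label{eq:variation}
\sqrt c\,\ip{\phi_\gamma(s)}{u_\sigma}=-f'(s)\ip{u_\gamma}{u_\sigma},\qquad s\in\C.
\end{equation}
Consequently, for all $o,x\in X$,
\begin{equation}\label{eq:eikonal}
c\,\|P_o\Phi(x)\|^2=f'(d(o,x))^2.
\end{equation}
\end{prop}

On a Riemannian manifold, for nearby points, \eqref{eq:eikonal} is the eikonal equation $|\nabla d|^2=1$. The proof below recovers it without any smooth structure.

\begin{proof}
Put $\Psi=c^{-1/2}\Phi$ and $E(r)=2(1-f(r))/c$. Then
\[
\|\Psi(x)-\Psi(x')\|^2=E(d(x,x')),\qquad E(r)=r^2+O(r^4).
\]
The map $\Psi$ sends geodesics to unit speed curves whose acceleration has norm $\kappa=(m_2/c)^{1/2}$. In particular, $\Psi$ is $1$-Lipschitz. Fix $r_0\in(0,1)$ such that $E'>0$ on $(0,3r_0]$ and $6\kappa r_0\le1$. Below, $C$ denotes constants depending only on $f$.

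\smallskip
\noindent\textbf{Step 1. An upper bound.}
Let $\alpha,\beta$ be geodesics with the same initial point. Suppose that $0<b\le L_\beta$ and $a:=b^{2/3}\le\min(L_\alpha,r_0)$. We have $r\le\sqrt{E(r)}+Cr^3$ on $[0,3r_0]$. Together with Taylor's formula, this gives
\[
d(\alpha(a),\beta(b))\le\|au_\alpha-bu_\beta\|+Ca^2
\le a-b\ip{u_\alpha}{u_\beta}+\frac{b^2}{2a}+Ca^2.
\]
By the triangle inequality,
\begin{equation}\label{eq:upper}
d(\alpha(L_\alpha),\beta(b))\le L_\alpha-b\ip{u_\alpha}{u_\beta}+Cb^{4/3}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Continuity of directions.}
Fix $0<s\le\min(L_\gamma,r_0)$ and put $x=\gamma(s)$. For small $t>0$, set $\ell(t)=d(\sigma(t),x)$ and choose a geodesic $\gamma_t$ from $\sigma(t)$ to $x$. We claim that $u_{\gamma_t}\to u_\gamma$ as $t\to0$.

Let $t$ be so small that $a:=t^{1/4}\le s/2$. Put $\delta=d(\gamma(a),\gamma_t(a))$, so that $\delta\le2a+t$. If $\delta>0$, join these two points by a geodesic $\alpha$, with midpoint $m$. All of $\alpha$ lies within distance $3r_0$ of both $o$ and $x$. For $y\in\{o,x\}$, the function $q(\tau)=\|\Psi(\alpha(\tau))-\Psi(y)\|^2$ therefore satisfies
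\[
q''\ge2-6\kappa r_0\ge1,
\qquad\text{so}\qquad
q(\delta/2)\le\max\{q(0),q(\delta)\}-\delta^2/8.
\]
Both ends of $\alpha$ are within $a+t$ of $o$, and within $s-a+t$ of $x$. Hence
\[
E(d(o,m))\le E(a+t)-\frac{\delta^2}{8},\qquad
E(d(x,m))\le E(s-a+t)-\frac{\delta^2}{8}.
\]
Since $d(o,m)+d(x,m)\ge s$, either $d(o,m)\ge a$ or $d(x,m)\ge s-a$. In both cases $\delta^2\le Ct$. Expanding $\Psi(\gamma_t(a))-\Psi(\gamma(a))$ by Taylor's formula now yields
\[
a\,\|u_{\gamma_t}-u_\gamma\|\le\delta+t+Ca^2\le Ct^{1/2}.
\]
As $a=t^{1/4}$, the claim follows.

\smallskip
\noindent\textbf{Step 3. The first variation.}
Applying \eqref{eq:upper} to $\gamma|_{[0,s]}$ and $\sigma$ gives
\[
\ell(t)\le s-t\ip{u_\gamma}{u_\sigma}+Ct^{4/3}.
\]
Next apply \eqref{eq:upper} to $\gamma_t$ and the reverse of $\sigma|_{[0,t]}$, whose direction is $-u_\sigma+O(t)$. This gives
\[
s\le\ell(t)+t\ip{u_{\gamma_t}}{u_\sigma}+Ct^{4/3}.
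\]
By Step 2, $\ell'(0)=-\ip{u_\gamma}{u_\sigma}$. Differentiating $\ip{\Phi(x)}{\phi_\sigma(t)}=f(\ell(t))$ at $t=0$ proves \eqref{eq:variation} for small $s>0$. Both sides are entire in $s$, so it holds for all $s$.

Since $\sigma$ is arbitrary, \eqref{eq:variation} says that $\sqrt c\,P_o\phi_\gamma(s)=-f'(s)u_\gamma$. Taking $s=0$, or taking $\gamma$ to end at $x$ and $s=L_\gamma$, we obtain \eqref{eq:eikonal}.
\end{proof}

\section{Monodromy and the law of cosines}

\subsection{Monodromy of the complex distance}

The next proposition is the central step. It says that continuation can change the distance only by a symmetry of $f$.

\begin{prop}\label{prop:monodromy}
Let $x\in X$, let $\gamma$ be a geodesic, and put $\rho(t)=d(x,\gamma(t))$. Then $\psi\circ\rho$ is the restriction to $[0,L_\gamma]$ of an entire function $W$, and
\[
p(W(z))=\ip{\Phi(x)}{\phi_\gamma(z)},\qquad z\in\C.
\]
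In case \textup{(P)}, the function $W$ is $2\pi$-periodic.
\end{prop}

\begin{proof}
Consider the entire functions
\[
F(z)=\ip{\Phi(x)}{\phi_\gamma(z)},\qquad
Q(z)=c\,\ip{P_x\phi_\gamma(z)}{P_x\phi_\gamma(z)}.
\]
By \eqref{eq:feature} and \eqref{eq:eikonal},
\begin{equation}\label{eq:FQ}
F=f(\rho),\qquad Q=f'(\rho)^2\qquad\text{on }[0,L_\gamma].
\end{equation}
If $\rho$ is constant, the statement is clear. Otherwise its image is a nondegenerate interval, so neither $F'$ nor $Q$ vanishes identically. Let $Z\subset\C$ be the discrete set of zeros of $F'Q$.

Call a holomorphic germ $r$ at a point of $\C\setminus Z$ a \emph{branch} if
\[
(r')^2=\frac{(F')^2}{Q},\qquad f(r)=F.
\]
By \eqref{eq:FQ} and the inverse function theorem, $\rho$ is analytic near each point of $(0,L_\gamma)\setminus Z$ and defines a branch there.

Every branch continues along every path in $\C\setminus Z$, as a primitive of a square root of $(F')^2/Q$. The continuation is again a branch. Indeed, $f$ is entire, so the identity $f(r)=F$ persists. As $\C\setminus Z$ is connected, there is a branch at each of its points.

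Let $r_1,r_2$ be two branches at the same point. Then $r_2=\pm r_1+b$ for a constant $b$, and $f(r_2)=f(r_1)$. Since $r_1$ is nonconstant and $f$ is even, $f(\,\cdot+b)=f$. Thus $b=0$ in case (N), and $b\in2\pi\Z$ in case (P). In both cases $\psi(r_1)=\psi(r_2)$.

Therefore $W=\psi(r)$ is a single-valued holomorphic function on $\C\setminus Z$, and $p(W)=F$. Suppose that $W$ had a pole or an essential singularity at $z_0\in Z$. The image under $W$ of a small punctured disc about $z_0$ would be dense in a neighborhood of infinity. Since $F$ is bounded on that disc, $p$ would be bounded, contrary to Liouville's theorem. So $W$ is entire, and by continuity $W=\psi\circ\rho$ on all of $[0,L_\gamma]$.

In case (P), both $F$ and $Q$ are $2\pi$-periodic. Translation by $2\pi$ then takes branches to branches, so $W$ is $2\pi$-periodic.
\end{proof}

\subsection{Growth estimates}

We use two forms of Carath\'eodory's inequality. If $h$ is holomorphic with positive real part on $|z-z_0|<Y$, then
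\begin{equation}\label{eq:caratheodory}
|h'(z_0)|\le\frac{2\re h(z_0)}{Y},\qquad
|h(z)|\le3|h(z_0)|\quad\text{for }|z-z_0|\le Y/2.
\end{equation}

\begin{lem}\label{lem:growth}
Let $W$ be an entire function such that
\begin{equation}\label{eq:growth}
|p(W(z))|\le f(2i\im z),\qquad z\in\C.
\end{equation}
In case \textup{(N)}, $W$ is a polynomial of degree at most $2$. In case \textup{(P)}, if $W$ is $2\pi$-periodic, then it is a trigonometric polynomial of degree at most $2$.
\end{lem}

\begin{proof}
Let $Y>1$. For $\eta\ge2Y$ and $|\im z|<Y$, Lemma \ref{lem:entire} gives
\[
p(\psi(i\eta))=f(i\eta)>f(2i\im z)\ge|p(W(z))|.
\]
Hence, on the strip $|\im z|<Y$, the function $W$ omits the ray $\{\psi(i\eta):\eta\ge2Y\}$. Below, $C$ is independent of $Y$.

In case (N), the omitted ray is $(-\infty,-4Y^2]$. So $h=(W+4Y^2)^{1/2}$ is holomorphic with positive real part on $|z|<Y$. By \eqref{eq:caratheodory},
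\[
|W(z)+4Y^2|\le9\,|W(0)+4Y^2|\qquad\text{for }|z|\le Y/2.
\]
Thus $W(z)=O(|z|^2)$, which proves the first assertion.

In case (P), the omitted ray is $[\cosh2Y,\infty)$. So $h=(\cosh2Y-W)^{1/2}$ is holomorphic and $2\pi$-periodic on the strip, with positive real part. On the real axis, $|h|\le Ce^Y$. By Cauchy's theorem, the mean of $h$ over a horizontal period does not depend on the height. The mean of $\re h$ is therefore at most $Ce^Y$ at every height.

For $|\im z|\le Y-1$, \eqref{eq:caratheodory} gives $|h'|\le2\re h$. Hence $\re h$ varies by a factor of at most $e^{4\pi}$ along a horizontal period, and so $|h'|\le Ce^Y$. Integrating from the real axis, we find
\[
|h|\le CYe^Y,\qquad |W|\le CY^2e^{2Y}\qquad\text{for }|\im z|\le Y-1.
\]
The $k$-th Fourier coefficient of $W$ is thus bounded by $CY^2e^{2Y-|k|(Y-1)}$. For $|k|\ge3$, this tends to $0$ as $Y\to\infty$.
\end{proof}

\subsection{The law of cosines}

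To sharpen Lemma \ref{lem:growth}, we complexify two geodesics at once.

\begin{thm}\label{thm:cosines}
\leavevmode
\begin{enumerate}
\item In case \textup{(N)}, any two geodesics $\gamma,\sigma$ with the same initial point satisfy
\[
d(\gamma(s),\sigma(t))=\|su_\gamma-tu_\sigma\|,\qquad 0\le s\le L_\gamma,\quad 0\le t\le L_\sigma.
\]
\item In case \textup{(P)}, for every $x\in X$ and every geodesic $\gamma$, the function $s\mapsto\cos d(x,\gamma(s))$ is a linear combination of $1$, $\cos s$ and $\sin s$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal V$ be the space of polynomials of degree at most $2$ in case (N), and of trigonometric polynomials of degree at most $2$ in case (P). The function $W$ of Proposition \ref{prop:monodromy} satisfies
\[
|p(W(z))|\le\|\phi_\gamma(z)\|=f(2i\im z)^{1/2}\le f(2i\im z).
\]
By Lemma \ref{lem:growth}, it belongs to $\mathcal V$.

Now let $\gamma,\sigma$ have the same initial point, and set
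\[
W(s,t)=\psi\bigl(d(\gamma(s),\sigma(t))\bigr).
\]
This function lies in $\mathcal V$ in each variable separately. By interpolation at finitely many values of $t$, it is the restriction of an element of $\mathcal V\otimes\mathcal V$, still denoted by $W$. Analytic continuation gives
\begin{equation}\label{eq:two}
p(W(s,t))=\ip{\phi_\gamma(s)}{\phi_\sigma(t)},\qquad (s,t)\in\C^2.
\end{equation}
By \eqref{eq:norm},
\begin{equation}\label{eq:twobound}
|p(W(s,t))|\le f\bigl(2i\max\{|\im s|,|\im t|\}\bigr).
\end{equation}

\smallskip
\noindent\textbf{Case (N).}
For $a,b\in[0,1]$, the function $z\mapsto W(az,bz)$ satisfies \eqref{eq:growth} by \eqref{eq:twobound}. So it has degree at most $2$, and therefore $W$ has total degree at most $2$. Since $W(s,0)=s^2$ and $W(0,t)=t^2$,
\[
W(s,t)=s^2+t^2-2\mu st
\]
for a constant $\mu$. Apply $\partial_s\partial_t$ to \eqref{eq:two} at the origin. As $p'(0)=-c/2$, we get $\mu=\ip{u_\gamma}{u_\sigma}$. This proves (1).

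\smallskip
\noindent\textbf{Case (P).}
Write
\[
W(s,t)=\sum_{|j|,|k|\le2}w_{jk}\,e^{i(js+kt)}.
\]
For real $a,b$, the functions $z\mapsto W(z+a,\pm z+b)$ are $2\pi$-periodic and satisfy \eqref{eq:growth}. So they have degree at most $2$. As $a$ and $b$ are arbitrary, $w_{jk}=0$ whenever $|j+k|>2$ or $|j-k|>2$, that is, whenever $|j|+|k|>2$.

The coefficient of $e^{\pm2is}$ in $W(s,t)$ is thus independent of $t$. It vanishes, because $W(s,0)=\cos s$. If $x\ne\gamma(0)$, we obtain (2) by choosing $\sigma$ to end at $x$. If $x=\gamma(0)$, then (2) is trivial.
\end{proof}

\part{Classification}

\section{Non-periodic profiles}

\subsection{Length spaces and flatness}

\begin{thm}\label{thm:nonperiodic}
Let $f$ be a non-periodic profile. If $f(d)$ is positive definite on a length space $X$, then the completion of $X$ is isometric to a closed convex subset of a real Hilbert space. If $X$ is geodesic, then $X$ itself is isometric to a convex subset.
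\end{thm}

\begin{proof}
We may assume that $X$ has at least two points. Suppose first that it is geodesic. Fix $o\in X$, and for each $x\ne o$ choose a geodesic $\gamma_x$ from $o$ to $x$. By Theorem \ref{thm:cosines}(1), the map
\[
o\longmapsto0,\qquad x\longmapsto d(o,x)\,u_{\gamma_x}
\]
is an isometric embedding into $\HH$. Its image is convex, since the geodesics of a Hilbert space are line segments.

For a general length space, let $X^\omega$ be a metric ultrapower of $X$. Its points are represented by bounded sequences $(x_j)$ in $X$, with distance $\lim_\omega d(x_j,x_j')$ along a nonprincipal ultrafilter. It contains $X$ isometrically, and $f(d)$ is positive definite on it by continuity.

The space $X^\omega$ is geodesic. Indeed, join $x_j$ to $x_j'$ by a path $[0,1]\to X$ with Lipschitz constant at most $d(x_j,x_j')+1/j$, and take the ultralimit of these paths. By the first case, $X$ embeds isometrically in a Hilbert space.

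Finally, any two points of a length space have approximate midpoints. By the parallelogram law, these converge to the linear midpoint. Hence the closure of the image of $X$ is convex.
\end{proof}

\begin{cor}\label{cor:flat}
Let $M$ be a connected Riemannian manifold and $f$ a non-periodic profile. If $f(d)$ is positive definite on an open set $U\subset M$, then the metric is flat on $U$. If $M$ is complete and $U=M$, then $M$ is a Euclidean space.
\end{cor}

\begin{proof}
Let $n=\dim M$. Each point of $U$ lies in a strongly convex ball $B\subset U$, which is a geodesic space for the restricted distance. By Theorem \ref{thm:nonperiodic}, $B$ is isometric to a convex subset of a Hilbert space.

This subset is a topological $n$-manifold, and it contains a simplex of every finite dimension not exceeding that of its affine hull. By invariance of domain, the hull has dimension $n$ and the subset is open in it. A distance-preserving bijection between Riemannian manifolds is a smooth isometry, by the Myers--Steenrod theorem. So $B$ is flat.

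If $M$ is complete, it is geodesic, and the same argument applies with $B=M$. The image is then both open and closed in $\R^n$.
\end{proof}

The function $e^{-\lambda r^2}$ is a non-periodic profile. So Theorem \ref{thm:intro-gauss} is proved, and so is Theorem \ref{thm:intro-entire}(1).

\subsection{Random Gram matrices}

It follows that the admissible bandwidths observed on finite samples in \cite{FH} must leave every compact range as the sample grows.

\begin{cor}\label{cor:random}
Let $X$ be a separable length space which does not embed isometrically in a Hilbert space. Let $x_1,x_2,\dots$ be independent samples from a Borel probability measure $\nu$ of full support, and let $I\subset(0,\infty)$ be compact. There are $C,\varepsilon>0$ such that, for every $N$, the probability that $(k_\lambda(x_i,x_j))_{i,j\le N}$ is positive semidefinite for some $\lambda\in I$ is at most $Ce^{-\varepsilon N}$.
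\end{cor}

\begin{proof}
For each $\lambda_0\in I$, Theorem \ref{thm:intro-gauss} provides finitely many distinct points whose Gram matrix has a negative eigenvalue. This persists when the points move in small disjoint balls and $\lambda$ moves in a neighborhood of $\lambda_0$. Cover $I$ by finitely many such neighborhoods, and let $B_1,\dots,B_l$ be all the balls involved.

If the sample meets every $B_j$, then for each $\lambda\in I$ its Gram matrix has a principal submatrix with a negative eigenvalue. The probability that it misses some $B_j$ is at most $\sum_j(1-\nu(B_j))^N$, and each $\nu(B_j)$ is positive.
\end{proof}

\section{Periodic profiles}

\subsection{Local symmetry}

\begin{prop}\label{prop:local}
Let $M$ be a connected Riemannian manifold of dimension at least $2$, and let $f$ be a profile. Suppose that $f(d)$ is positive definite on an open set $U\subset M$, and that we are in case \textup{(P)}. Then the metric is locally symmetric on $U$, with sectional curvatures in $[1/4,1]$.
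\end{prop}

\begin{proof}
Fix $x\in U$ and a unit vector $v\in T_xM$, and put $\gamma(t)=\exp_x(tv)$. Use parallel transport to view the Jacobi operator $R(\cdot,\dot\gamma)\dot\gamma$ as a symmetric endomorphism
\[
\mathcal R(t)=\mathcal R_0+t\mathcal R_1+O(t^2)
\]
of $v^\perp$. Let $A_v$ and $D_v$ be the matrix solutions of $J''+\mathcal RJ=0$ with
\[
A_v(0)=0,\quad A_v'(0)=I,\qquad D_v(0)=I,\quad D_v'(0)=0.
\]
For small $t>0$, the Hessian at $x$ of $d(\cdot,\gamma(t))$, restricted to $v^\perp$, is $A_v(t)^{-1}D_v(t)$. Therefore
\[
H(t):=-\Hess_x\cos d(\cdot,\gamma(t))\big|_{v^\perp}=\sin t\;A_v(t)^{-1}D_v(t).
\]
Apply Theorem \ref{thm:cosines}(2) in a strongly convex ball about $x$. It shows that $\cos d(x',\gamma(t))$ is annihilated by $\partial_t^3+\partial_t$, for all $x'$ near $x$. Differentiating twice in $x'$, we obtain
\begin{equation}\label{eq:H}
H'''+H'=0.
\end{equation}

The Jacobi equation gives
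\begin{align*}
A_v&=tI-\tfrac{t^3}{6}\mathcal R_0-\tfrac{t^4}{12}\mathcal R_1+O(t^5),\\
D_v&=I-\tfrac{t^2}{2}\mathcal R_0-\tfrac{t^3}{6}\mathcal R_1+O(t^4).
\end{align*}
Hence
\[
H(t)=I-\bigl(\tfrac16I+\tfrac13\mathcal R_0\bigr)t^2-\tfrac1{12}\mathcal R_1t^3+O(t^4).
\]
Equation \eqref{eq:H} at $t=0$ shows that $\mathcal R_1=0$.

This holds for all $x$ and $v$, so the Jacobi operator is parallel along every geodesic in $U$. Since $\mathcal R_0$ is the same for $v$ and $-v$, we get $A_{-v}=A_v$. The metric in normal coordinates at $x$ is thus invariant under $v\mapsto-v$. In other words, it is locally symmetric.

On an eigenvector of $\mathcal R_0$ with eigenvalue $K$, we now have
\[
H(t)=\sqrt K\,\sin t\,\cot(\sqrt K\,t)
=1-\Bigl(\frac16+\frac K3\Bigr)t^2+\Bigl(\frac1{120}+\frac K{18}-\frac{K^2}{45}\Bigr)t^4+O(t^6),
\]
where the middle expression is understood as a power series in $K$. The coefficient of $t$ in \eqref{eq:H} gives $4K^2-5K+1=0$. Thus $K\in\{1/4,1\}$.
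\end{proof}

\subsection{Complete manifolds}

\begin{thm}\label{thm:classification}
A complete connected Riemannian manifold $M$ of positive dimension carries a positive definite kernel $f(d)$, for some profile $f$, if and only if it is a Euclidean space or a compact symmetric space of rank one.
\end{thm}

\begin{proof}
The Gaussian kernel is positive definite on $\R^n$. On the unit sphere, $\cos d$ is the ambient inner product. On a real, complex, quaternionic or octonionic projective space of diameter $\pi$, we have
\[
\cos^2\bigl(d(x,x')/2\bigr)=\re\tr(\Pi_x\Pi_{x'}),
\]
where $\Pi_x$ is the Hermitian idempotent representing $x$. The right-hand side is a Euclidean inner product. This proves existence.

Conversely, suppose that $f(d)$ is positive definite on $M$. In dimension one, $M$ is a line or a circle. Let $n=\dim M\ge2$. If $f$ is not periodic, Corollary \ref{cor:flat} applies. Otherwise, by Proposition \ref{prop:local}, the universal cover $\pi:\widetilde M\to M$ is a simply connected symmetric space of positive sectional curvature. Such a space is compact and has rank one \cite{Helgason}. It remains to determine the covering.

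Let $\gamma:\R\to M$ be a unit speed Riemannian geodesic, not necessarily minimizing. By Lemma \ref{lem:entire}, $\Phi\circ\gamma$ is real analytic on $\R$. It therefore agrees with the entire extension of any of its short arcs, and
\[
\ip{\Phi(\gamma(s))}{\Phi(\gamma(t))}=f(s-t),\qquad s,t\in\R.
\]
Consequently $\widetilde\Phi=\Phi\circ\pi$ satisfies \eqref{eq:feature} for the distance $\tilde d$ of $\widetilde M$. Since $f(r)<1$ for small $r>0$, the map $\widetilde\Phi$ is locally injective.

Suppose that $x\ne x'$ lie in the same fiber of $\pi$, and put $\ell=\tilde d(x,x')$. Then $f(\ell)=1$. So $\widetilde\Phi$ is constant on the metric sphere of radius $\ell$ about $x$, and this sphere must be discrete.

In a simply connected compact symmetric space of rank one and dimension $n\ge2$, a sphere whose radius is positive and less than the diameter has dimension $n-1$. The sphere whose radius equals the diameter is a projective subspace of positive dimension, unless the space is $S^n$. Hence $\widetilde M=S^n$ and $x'=-x$. We conclude that either $M=\widetilde M$, or $M$ is a real projective space.
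\end{proof}

This completes the proof of Theorem \ref{thm:intro-entire}.

\subsection{Helical immersions}

An isometric immersion $\iota:M\to\R^N$ is \emph{helical} if it maps the geodesics of $M$ to curves with constant Frenet curvatures, and these curvatures are the same for all geodesics. Such immersions were studied by Besse \cite{Besse} and Sakamoto \cite{Sakamoto}.

\begin{cor}\label{cor:helical}
A complete connected Riemannian manifold admitting a helical immersion into a Euclidean space is a Euclidean space or a compact symmetric space of rank one.
\end{cor}

\begin{proof}
A curve with constant Frenet curvatures is an orbit of a one-parameter group of Euclidean motions. The squared length of the chord of an arc of length $r$ therefore has the form
\[
g(r)=a^2r^2+\sum_{j=1}^l b_j(1-\cos\omega_jr),
\]
and it is determined by the curvatures. Using minimizing geodesics, we get $|\iota(x)-\iota(x')|^2=g(d(x,x'))$. So $f=e^{-g}$ is a profile, and $f(d)$ is the pullback of a Gaussian kernel on $\R^N$. Apply Theorem \ref{thm:classification}.
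\end{proof}

For the helical immersions given by eigenfunctions of a compact harmonic manifold, this is Szab\'o's theorem \cite{Szabo}. The corollary assumes neither harmonicity nor minimality. We present it as an application, without a claim of priority.

\subsection{Sharpness}

\begin{eg}\label{eg:sech}
In the Klein model of real hyperbolic space,
\[
\frac1{\cosh d(x,x')}=\sqrt{1-|x|^2}\,\sqrt{1-|x'|^2}\,\sum_{k\ge0}(x\cdot x')^k.
\]
This kernel is positive definite by the Schur product theorem. The function $1/\cosh r$ is even, real analytic on $\R$ and meromorphic on $\C$. So in Theorem \ref{thm:intro-entire}, ``entire'' cannot be replaced by either of these two properties. Note that $1/\cosh r$ has the period $2\pi i$, which absorbs the monodromy found in the introduction. Lemma \ref{lem:entire} rules out such a period for a positive definite entire profile.
\end{eg}

\begin{rmk}
Evenness is needed, since $e^{-d}$ is positive definite on every metric tree. The length space hypothesis is also needed, as finite metric spaces show. For periodic profiles on non-smooth geodesic spaces, we have proved the identity in Theorem \ref{thm:cosines}(2), but we have not classified the spaces that satisfy it.
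\end{rmk}

\end{document}
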